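\documentclass{amsart}
\usepackage{amssymb}

\begin{document}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\mtb}{\overline{tb}}

\title[Arc index, crossing number and Turaev genus]%
{An upper bound of arc index by crossing number and Turaev genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin and Park proved that the arc index $\alpha$ of a prime non-alternating link is at most its crossing number $c$. We show that the difference grows at least linearly with the Turaev genus $g_T$: every prime non-split link satisfies $\alpha\le c+2-g_T/3$. Del Valle V\'ilchez and Lowrance conjectured this inequality with the coefficient $2$ in place of $1/3$. We disprove their conjecture by an infinite family of links, which shows that the coefficient cannot exceed $3/2$.
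\end{abstract}

\maketitle

\section{Arc index and Turaev genus}
Cromwell~\cite{C1995} showed that any link $L$ can be placed in finitely many half planes around a common axis, with one arc in each. The least number of half planes needed is the \emph{arc index\/} $\alpha(L)$. We compare it with the crossing number $c(L)$.

Our links are non-split, so a diagram $D$ is a connected 4-valent graph on the sphere with $c(D)$ vertices and $c(D)+2$ regions. At each crossing, the two corners merged by the $A$-smoothing are the \emph{$A$-corners}, and the other two are the \emph{$B$-corners}. Let $s_A$ and $s_B$ be the numbers of circles in the all-$A$ and all-$B$ states, and put
$$g_T(D)=\tfrac12\bigl(c(D)+2-s_A-s_B\bigr).$$
The \emph{Turaev genus\/} $g_T(L)$ is the minimum of $g_T(D)$ over the diagrams of $L$. It vanishes exactly for alternating links~\cite{Tu1987}.

A crossing is an \emph{$A$-chord\/} if the two arcs of its $A$-smoothing lie on one circle of the all-$A$ state. A diagram without $A$-chords is \emph{$A$-adequate}. The same terms are used for $B$. A link is \emph{adequate\/} if it has a diagram which is both $A$-adequate and $B$-adequate.

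A \emph{front\/} is a diagram with cusps instead of vertical tangencies, in which the strand of smaller slope passes over at every crossing. Its Thurston--Bennequin number is the writhe minus half the number of cusps. We write $\mtb(L)$ for the maximum over the fronts of $L$, and $L^*$ for the mirror image of $L$. We use \cite[Corollary~3]{DP2013} in the following form.

\begin{theorem}[Dynnikov-Prasolov]\label{thm:DP}
For every link, $\alpha(L)=-\mtb(L)-\mtb(L^*)$.
\end{theorem}

\section{Upper bounds for non-alternating links}

Two general upper bounds are known. The first~\cite{BP2000} is an equality for alternating links, by the work of Morton and Beltrami~\cite{MB1998}. The second is the main theorem of~\cite{JP2010}.

\begin{theorem}[Bae-Park]\label{thm:BP}
If $L$ is prime and non-split, then $\alpha(L)\le c(L)+2$.
\end{theorem}

\begin{theorem}[Jin-Park]\label{thm:JP}
If moreover $L$ is non-alternating, then $\alpha(L)\le c(L)$.
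\end{theorem}

Beltrami~\cite{B2002} and Jin and Lee~\cite{JL2012} obtained smaller bounds for diagrams of special forms. Del Valle V\'ilchez and Lowrance~\cite{DVL2025} combined Theorem~\ref{thm:DP} with a result of K\'alm\'an~\cite{Ka2008} to show that $\alpha(L)=c(L)+2-2g_T(L)$ for adequate links. They made the following conjecture, and confirmed it for torus links, closed positive 3-braids, most Kanenobu knots and knots up to twelve crossings.

\begin{conjecture}[Del Valle V\'ilchez-Lowrance]\label{conj}
If $L$ is prime and non-split, then $\alpha(L)\le c(L)+2-2g_T(L)$.
\end{conjecture}

Theorems~\ref{thm:BP} and~\ref{thm:JP} are the cases $g_T=0$ and $g_T=1$. We prove that an inequality of this shape holds for all prime non-split links, and that the conjectured one fails for $g_T=2$.

\begin{theorem}\label{thm:main}
Every prime non-split link $L$ satisfies
$$\alpha(L)\le c(L)+2-\tfrac13\,g_T(L).$$
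\end{theorem}

\begin{theorem}\label{thm:example}
For every even $n\ge18$ there is a prime non-split link $L_n$ with
$$c(L_n)=14n-1,\qquad g_T(L_n)=2,\qquad \alpha(L_n)\ge c(L_n)-1.$$
In particular, Conjecture~\ref{conj} is false.
\end{theorem}

Theorem~\ref{thm:main} is stronger than Theorem~\ref{thm:JP} whenever $g_T(L)\ge7$, by an amount which tends to infinity with $g_T(L)$. For $1\le g_T(L)\le3$, Theorem~\ref{thm:JP} remains the better bound. The largest constant $C$ such that $\alpha\le c+2-Cg_T$ for all prime non-split links therefore satisfies $1/3\le C\le3/2$. We have not determined it. The links $L_n$ have many components, and we do not know whether Conjecture~\ref{conj} fails for a knot.

Qazaqzeh, Chbili and Lowrance~\cite[Conjecture~1.2]{QCL2025} conjectured that a non-split link is adequate if and only if the span of its Jones polynomial is $c-g_T$. The same links disprove this.

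\begin{corollary}\label{cor:span}
The link $L_n$ is not adequate, and its Jones polynomial has span $c(L_n)-g_T(L_n)$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:BP} we may assume that $L$ is non-alternating. We redraw a minimal diagram and its mirror image as fronts with few cusps, as Ng~\cite{Ng2005} and K\'alm\'an~\cite{Ka2008} did for alternating and $A$-adequate diagrams. For a general diagram we count the cusps by a network flow, following Tamassia's method for counting bends~\cite{Ta1987}, and then estimate the dual problem. We begin by choosing the diagram. Property (3) below is the twist-reduced condition of~\cite{La2004}.

\begin{lemma}\label{lem:diagram}
There is a diagram $D$ of $L$ with $c(L)$ crossings and the following properties.
\begin{enumerate}
\item A simple closed curve meeting $D$ transversely in two points has no crossings on one of its sides.
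\item Each bigon has two $A$-corners or two $B$-corners.
\item If a simple closed curve meets $D$ only in two crossings, and passes through opposite corners at each, then on one of its sides $D$ is a chain of bigons joining the two crossings.
\end{enumerate}
\end{lemma}

\begin{proof}
Every minimal diagram satisfies (1), because $L$ is prime, and (2), because no Reidemeister II move reduces it. Take a minimal diagram with as many bigons as possible. Let a curve as in (3) pass through the regions $R'$ and $R''$. Suppose that $r$ crossings have $R'$ and $R''$ at opposite corners. They cut $D$ into a cyclic sequence of $r$ tangles, and each tangle without crossings gives a bigon. If (3) fails, then at least two of the tangles contain crossings. The only bigons are then those interior to the tangles and at most $r-2$ others. Flypes which bring the $r$ crossings together preserve the former and produce $r-1$ others, a contradiction.
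\end{proof}

Fix this diagram, and write $c$ for its crossing number and $w$ for its writhe. Since $c>2$, some region $R_0$ has at least three edges. We make $R_0$ the unbounded region. Let $a(R)$ and $b(R)$ be the numbers of $A$-corners and $B$-corners of a region $R$, and let $|R|=a(R)+b(R)$.

A \emph{flow\/} $\varphi$ assigns an integer $\varphi(R,e)$ to each region $R$ and edge $e$ of $R$, with opposite values on the two sides of $e$. We put $\partial\varphi(R)=\sum_e\varphi(R,e)$.

\begin{theorem}[Tamassia]\label{thm:Ta}
Let $\beta$ be a flow with $\partial\beta(R)=4-|R|$ for $R\ne R_0$ and $\partial\beta(R_0)=-4-|R_0|$. Then the plane graph $D$ can be drawn with horizontal and vertical segments so that each edge $e$, traversed with $R$ on its left, makes exactly $|\beta(R,e)|$ turns. These are left turns if $\beta(R,e)>0$ and right turns if $\beta(R,e)<0$.
\end{theorem}

A \emph{height function\/} is an integer function $h$ on the regions which vanishes on $R_0$ and changes by exactly $1$ across every edge. Put
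$$H_A(h)=\tfrac12\sum_R h(R)\bigl(2-a(R)\bigr),\qquad
H_B(h)=\tfrac12\sum_R h(R)\bigl(2-b(R)\bigr).$$

\begin{proposition}\label{prop:tool}
$\alpha(L)\le\max H_A+\max H_B$, where the maxima are taken over all height functions.
\end{proposition}

\begin{proof}
Let $\varphi$ be a flow with $\partial\varphi(R)=2-a(R)$ for all $R\ne R_0$. Since $\sum_R(2-a(R))=4$, we have $\partial\varphi(R_0)=-2-a(R_0)$. Traverse an edge $e$ with $R$ on its left. Let $\epsilon$ be $1$ or $-1$ according as the corner of $R$ at the start of $e$ is an $A$-corner or a $B$-corner, and define $\epsilon'$ likewise at the end of $e$. Then
$$\beta(R,e)=2\varphi(R,e)+\tfrac12(\epsilon+\epsilon')$$
is a flow with $\partial\beta=2\partial\varphi+a-b$, so Theorem~\ref{thm:Ta} applies to it.

Rotate the resulting drawing by $\pm45^\circ$ so that the $A$-corners of one crossing are its left and right corners. This means that the overstrand there has slope $-1$. An edge $e$ leaves such a crossing in the direction $-45^\circ\epsilon$ modulo $180^\circ$, and turns monotonically through $180^\circ\varphi(R,e)+45^\circ(\epsilon+\epsilon')$. It arrives in the direction $45^\circ\epsilon'$ modulo $180^\circ$, so the $A$-corners of the next crossing are again the left and right ones. By connectedness this holds at every crossing. Moreover, the direction of $e$ passes the vertical at exactly $|\varphi(R,e)|$ of its turns. Make these turns into cusps and round the others. We obtain a front of $L$ with writhe $w$ and with $\|\varphi\|=\sum_e|\varphi(R,e)|$ cusps, each edge being counted once.

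By duality and integrality for minimum cost flows in the dual graph, the least value of $\|\varphi\|$ is the maximum of $\sum_Rh(R)(2-a(R))$ over real functions $h$ which vanish on $R_0$ and change by at most $1$ across every edge. At a vertex of this polytope, the edges across which $h$ changes by exactly $1$ connect all the regions. Such an $h$ is integral and its parity is the checkerboard coloring, so it is a height function. Hence $\mtb(L)\ge w-\max H_A$. Changing all crossings gives $\mtb(L^*)\ge-w-\max H_B$. Now apply Theorem~\ref{thm:DP}.
\end{proof}

Among the height functions maximizing $H_A$, let $h_A$ be one with the least sum of values. Choose $h_B$ in the same way for $H_B$, and put
$$\sigma=c+2-H_A(h_A)-H_B(h_B).$$
By Proposition~\ref{prop:tool}, it suffices to prove $g_T(D)\le3\sigma$.

Up to an added constant, the values of a height function around a crossing are either $(0,1,0,1)$, which we call a \emph{saddle}, or $(-1,0,1,0)$, which we call a \emph{slope}. Let $X$ be the set of slopes of $h_A$ whose repeated value lies in the $B$-corners. Let $Y$ be the set of slopes of $h_B$ whose repeated value lies in the $A$-corners. Let $m(v)$ be the number of the sets $X,Y$ which contain the crossing $v$.

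\begin{lemma}\label{lem:genus}
$2g_T(D)\le\sigma+\sum_v m(v)$.
\end{lemma}

\begin{proof}
Let $\mu_A(v)$ be the mean of $h_A$ over the two $A$-corners of $v$, so that
\begin{equation}\label{eqn:H}
H_A(h_A)=\sum_Rh_A(R)-\sum_v\mu_A(v).\tag{$\dagger$}
\end{equation}
Take the state with $B$-smoothings on $X$ and $A$-smoothings elsewhere. It has at most $s_A+|X|$ circles. At each crossing $v$, both merged corners have height $\mu_A(v)$. Thus $h_A$ is constant on each complementary region $U$ of the state, and (\ref{eqn:H}) equals $\sum_U h_A(U)\chi(U)$. The unbounded $U$ has height $0$, and a bounded $U$ with $k$ holes has $\chi(U)=1-k$. So this is the sum, over the circles, of the height just inside minus the height just outside. Each term is $\pm1$, whence $H_A(h_A)\le s_A+|X|$. Likewise $H_B(h_B)\le s_B+|Y|$. Add the two inequalities.
\end{proof}

We next express $\sigma$ through the integer function $p=\frac12(h_A+h_B)$. Across an edge, either $h_A$, $h_B$ and $p$ all change by the same amount $\pm1$, or $h_A$ and $h_B$ change oppositely and $p$ does not change. For an edge or a crossing, define $p$ to be the largest value of $p$ on the adjacent regions. Put
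$$N=\sum_Rp(R)-\sum_ep(e)+\sum_vp(v).$$
Call $v$ \emph{convex\/} if $p(v)$ is attained in just one corner, and \emph{flat\/} if it is attained in just two corners and these are adjacent.

\begin{lemma}\label{lem:local}
If there are $J$ flat crossings and $K$ convex crossings, then
$$6\sigma-2g_T(D)\ge10+3J+4K-10N.$$
\end{lemma}

\begin{proof}
Let $\bar p(v)$ be the mean of $p$ over the four corners of $v$, and let $d(v)$ be the number of edges at $v$ across which $p$ changes. Then $\sum_ep(e)=\sum_v(2\bar p(v)+d(v)/4)$. Let $\eta_A(v)$ be $\mu_A(v)$ minus the mean of $h_A$ over all four corners. It is $0$ at a slope and $\pm\frac12$ at a saddle. Define $\eta_B$ from $h_B$ and the $B$-corners in the same way. Adding (\ref{eqn:H}) to its analogue for $B$, we obtain
$$\sigma=2-2N+\sum_v\delta(v),\qquad
\delta=1+2(p-\bar p)-\tfrac12d+\eta_A+\eta_B.$$
The table lists all possibilities at a crossing, up to rotation and an added constant.
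\begin{center}\small
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
values of $p$ & $h_A$ and $h_B$ & $(\delta,m)$ & \\ \hline
$(0,0,0,0)$ & two saddles & $(0,0)$ or $(2,0)$ & \\
$(0,0,0,0)$ & two slopes & $(1,1)$ & \\
$(1,0,1,0)$ & two saddles & $(0,0)$ & \\
$(0,1,1,1)$ & a saddle and a slope & $(0,0)$ or $(1,1)$ & \\ \hline
$(1,0,0,0)$ & a saddle and a slope & $(1,1)$ or $(2,0)$ & convex\\
$(2,1,0,1)$ & two slopes & $(1,1)$ & convex\\ \hline
$(1,1,0,0)$ & two slopes & $(1,0)$ or $(1,2)$ & flat\\ \hline
\end{tabular}
\end{center}
Thus $5\delta-m$ is at least $4$ at a convex crossing, at least $3$ at a flat one, and never negative. By Lemma~\ref{lem:genus},
$$6\sigma-2g_T(D)\ge5\sigma-\sum_vm(v)=10-10N+\sum_v\bigl(5\delta(v)-m(v)\bigr),$$
which proves the lemma.
\end{proof}

For an integer $t$, let $F_t\subset S^2$ be the union of the closed regions with $p\ge t$. The boundary components of thin regular neighborhoods of the sets $F_t$ will be called \emph{contours}. Put $\epsilon(\gamma)=1$ if the neighborhood lies along the bounded side of the contour $\gamma$, and $\epsilon(\gamma)=-1$ otherwise. Counting cells, and noting that $R_0\subset F_t$ exactly when $t\le0$, we have
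$$N=\sum_{t\ge1}\chi(F_t)+\sum_{t\le0}\bigl(\chi(F_t)-2\bigr)=\sum_\gamma\epsilon(\gamma).$$

A contour runs alongside a closed path of edges across which $p$ changes, and we say that it \emph{follows\/} these edges. No edge is followed by two contours. The contours of $F_t$ meet $D$ once near each flat crossing with $p(v)=t$, twice near each convex crossing with $p(v)=t$, and nowhere else. Let $j(\gamma)$ and $k(\gamma)$ count the flat and convex crossings near which $\gamma$ meets $D$. By Lemma~\ref{lem:local}, it remains to prove
\begin{equation}\label{eqn:contours}
\sum_\gamma\bigl(3j(\gamma)+4k(\gamma)-10\epsilon(\gamma)\bigr)\ge-10.\tag{$\ddagger$}
\end{equation}
A contour meets $D$ in $j+2k$ points, so $j$ is even. Hence a negative term has $\epsilon(\gamma)=1$ and belongs to one of three cases. In each of them the bounded side of $\gamma$ contains a crossing.

\subsection*{Case 1} Suppose $j=k=0$, so that the term is $-10$. Then $\gamma$ encloses $D$ and follows every edge of $R_0$.

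\subsection*{Case 2} Suppose $j+2k=2$, so that the term is at least $-6$. By Lemma~\ref{lem:diagram}(1), the part of $D$ outside $\gamma$ is a subarc of one edge. This is an edge of $R_0$, and $\gamma$ follows all the other edges of $R_0$. Since $|R_0|\ge3$, there is at most one such contour.

\subsection*{Case 3} Suppose $j=0$ and $k=2$, so that the term is $-2$. Pushing $\gamma$ onto its two convex crossings gives a curve as in Lemma~\ref{lem:diagram}(3), so there is a chain of bigons on one side.

Suppose that this is the bounded side. Then $\gamma$ follows both edges of a bigon $R$ in the chain, and both $h_A$ and $h_B$ are larger on $R$ than on its two neighbors. By Lemma~\ref{lem:diagram}(2) and symmetry we may assume $a(R)=2$. Lowering $h_A(R)$ by $2$ then gives a height function with the same value of $H_A$, contrary to the choice of $h_A$.

So the chain is on the unbounded side. As $R_0$ is not a bigon, it is one of the two regions flanking the chain, and $\gamma$ follows all edges of $R_0$ which are not in the chain. If there were two such contours, each edge of $R_0$ would be missed by one of them and would therefore lie on a bigon. Then $D$ would be a closed chain of bigons, which is alternating by Lemma~\ref{lem:diagram}(2). So there is at most one such contour.

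\medskip
In all three cases the contour follows some edge of $R_0$, so Case~1 excludes every other negative term. The negative terms thus add up to at least $-10$. This proves (\ref{eqn:contours}), and we conclude that $\alpha(L)\le c+2-\frac13g_T(D)\le c+2-\frac13g_T(L)$.\qed

\section{Proof of Theorem~\ref{thm:example}}

We describe diagrams by their Tait graphs. Shade a diagram in checkerboard fashion, and take a vertex for each shaded region and an edge for each crossing. The crossing has \emph{type\/} $+1$ if its shaded corners are $A$-corners, and type $-1$ otherwise. A connected diagram is alternating exactly when all types agree. The words \emph{positive\/} and \emph{negative\/} are kept for the signs of crossings in an oriented diagram.

For a Tait graph $G$, let $G_\pm$ consist of all vertices and the edges of type $\pm1$, and let $k_\pm$ be its number of components. The all-$A$ and all-$B$ states bound regular neighborhoods of $G_+$ and $G_-$ (compare~\cite{Th1988}). So the $A$-chords are the bridges of $G_+$ and the edges of type $-1$ with both ends in one component of $G_+$, and symmetrically for $B$. Euler's formula shows that the Turaev genus of the diagram is
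$$g(G)=|V(G)|+1-k_+-k_-.$$

\begin{lemma}\label{lem:K4}
Suppose that a connected Tait graph $G$ contains a subdivision of $K_4$ in which two of the six branches contain edges of type $+1$ and two other branches contain edges of type $-1$. Then $g(G)\ge2$.
\end{lemma}

\begin{proof}
Deleting an edge which is not a bridge does not increase $g$. Neither does contracting an edge which is not a loop, since this lowers $|V|$ by one and $k_++k_-$ by at most one. So we may assume that $G=K_4$, with at least two edges of each type. Then $k_\pm\le2$, and one of the complementary graphs $G_\pm$ is connected.
\end{proof}

Let $n\ge18$ be even. Form a plane graph $\Gamma$ from a ring of heptagons $Z_1,\ldots,Z_n$, each bounding a face, as follows.
\begin{enumerate}
\item For $1\le i<n$, the heptagons $Z_i$ and $Z_{i+1}$ share one vertex $v_i$.
\item The heptagons $Z_n$ and $Z_1$ share one edge $y=uu'$. There are no other intersections.
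\item Cyclically consecutive members of $v_1,\ldots,v_{n-1},y$ are at distance three.
\end{enumerate}
The graph $\Gamma$ has $7n-1$ edges, is 2-connected and has no triangles. It stays connected when a vertex is removed together with its neighbors. Indeed, what remains of each heptagon is connected, and at most one of the joints $v_1,\ldots,v_{n-1},y$ is affected.

Give the edges of $Z_i$ the type $\epsilon_i=(-1)^{i+1}$, except that $y$ has type $-1$. Subdivide the edge of $Z_1$ at $u$ other than $y$ into two edges of type $+1$, and call the one at $u$ by the name $x$. Finally, double every edge except $x$. Let $D_n$ be the diagram with this Tait graph, and let $L_n$ be its link, with any orientation.

In other words, $D_n$ has a circle for each vertex of $\Gamma$ and a clasp for each edge, and the circle of $u$ has one self-crossing $x$, which is negative. We identify the components of $L_n$ with the vertices of $\Gamma$. They are unknotted, and two of them have linking number $\pm1$ if they are neighbors and $0$ otherwise. Hence $L_n$ is non-split. If a sphere meets $L_n$ in two points of a component, then all other components lie on one side of it, since $\Gamma$ is 2-connected, and the other side contains an unknotted arc. Hence $L_n$ is prime.

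The Tait graph has $6n$ vertices, $k_+=3n-1$ and $k_-=3n$. Therefore
$$c(D_n)=14n-1,\qquad g_T(D_n)=2,\qquad s_A+s_B=c(D_n)-2.$$
Write $n_\pm$ for the numbers of positive and negative crossings of a diagram, and put $m_+=n_+(D_n)$ and $m_-=n_-(D_n)-1$.

\begin{lemma}\label{lem:Kh}
In its lowest quantum degree the Khovanov homology of $L_n$ is $\mathbb Z$, in homological degree $-m_-$. In its highest quantum degree it is $\mathbb Z$, in homological degree $m_+$. Moreover $\alpha(L_n)\ge c(D_n)-1$, and the Jones polynomial of $L_n$ has span $c(D_n)-2$.
\end{lemma}

\begin{proof}
We use the description of extreme Khovanov homology in~\cite{GMS2018}, which extends~\cite{BM2003}. The Khovanov complex of a diagram vanishes below the quantum degree $j_0=n_+-2n_--s_A$. In degree $j_0$ it is the augmented cochain complex of the simplicial complex of sets of pairwise non-interlaced $A$-chords, a set of size $s$ having homological degree $s-n_-$. Here two chords are interlaced if their ends alternate on a circle. The mirror statement holds in the degree $j_1=2n_+-n_-+s_B$.

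The $A$-chords of $D_n$ are $x$ and the two copies of $y$. The chord $x$ is interlaced with the other two, which are not interlaced with each other. The simplicial complex is the disjoint union of a point and a segment, so the homology in degree $j_0$ is $\mathbb Z$, in homological degree $1-n_-=-m_-$. There are no $B$-chords, so the homology in degree $j_1$ is $\mathbb Z$, in homological degree $n_+=m_+$.

By Ng's bound~\cite{Ng2005,Ng2012}, the arc index is at least the difference between any two values of $j-i$ with $Kh^{i,j}\ne0$. Thus
$$\alpha(L_n)\ge(j_1-m_+)-(j_0+m_-)=s_A+s_B+1=c(D_n)-1.$$
The span of the Jones polynomial is $\frac12(j_1-j_0)-1=c(D_n)-2$.
\end{proof}

To bound $g_T(L_n)$ from below we must study the other diagrams of $L_n$. By an \emph{expansion\/} of a graph we mean a Tait graph obtained by replacing each vertex by a tree of single edges, and each edge by a double edge which bounds a bigon and whose two members have the same type. Counting a double edge as one edge, an expansion of a heptagon has a unique cycle. We define its \emph{twisting\/} $T$ to be the sum of the types of the seven double edges, plus twice the sum of the types of the single edges on the cycle. In $D_n$ the twisting of $Z_i$ is $7\epsilon_i$ for every $i$, including $i=1$.

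\begin{lemma}\label{lem:twisting}
The twisting of an expansion of a heptagon depends only on the link it represents.
\end{lemma}

\begin{proof}
The determinant of the link is the absolute value of the sum, over the spanning trees of the Tait graph, of the products of types. This equals $2^6|T|$.

Suppose that the cycle has $q$ double edges of type $-1$ and $k$ single edges. View each vertex as a disc, each single edge as a half-twisted band, and each double edge as a clasp. An orientation of the link gives each disc a sense of rotation $\rho=\pm1$, which is reversed across each band. A clasp of type $\epsilon$ between discs with senses $\rho,\rho'$ has linking number $\epsilon\rho\rho'$. So the product of the seven linking numbers is $(-1)^{q+k}$, while $T\equiv7+2(q+k)\pmod4$. The link thus determines both the absolute value of the odd number $T$ and its class modulo $4$.
\end{proof}

Let $E$ be a diagram of $L_n$ without nugatory crossings, and fix a sign $\tau$. Call a component \emph{plain\/} if all its self-crossings have sign $\tau$, it crosses each of its neighbors exactly twice, and it crosses no other component. Call $Z_i$ \emph{clean\/} if all components within distance two of $Z_i$ in $\Gamma$ are plain. Let $E_i$ be the subdiagram formed by the components in $Z_i$.

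\begin{proposition}\label{prop:rigid}
If $Z_i$ is clean, then $E_i$ has a Tait graph which is an expansion of $Z_i$, with twisting $7\epsilon_i$ and with all single edges of type $-\tau$. Its types agree with those given by a shading of $E$, and the same shading serves for clean heptagons which meet. If all components are plain, then the Tait graph of $E$ for this shading is an expansion of $\Gamma$.
\end{proposition}

\begin{proof}
We call the Seifert circles of the diagram of a single plain component its \emph{lobes}. We regard them as simple closed curves in $E$ which touch at the self-crossings. Seifert's algorithm gives a surface of minimal genus for a diagram whose crossings all have one sign~\cite{C1989}, and the component is unknotted. So its lobes and self-crossings form a tree. Every leaf of this tree crosses another component, as $E$ has no nugatory crossing. Two closed curves cross an even number of times, so the two crossings between plain neighbors lie on a single pair of lobes. We call these lobes \emph{clasped}.

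Suppose that a component $K$ and its neighbors are plain. The union $W$ of the remaining components is connected in $E$ and disjoint from $K$. Each neighbor of $K$ crosses $W$, since $\Gamma$ is 2-connected and has no triangles. For a lobe $\ell$ of $K$, let $\Delta_\ell\subset S^2$ be the disc bounded by $\ell$ which misses $W$. We claim that the interior of $\Delta_\ell$ meets $E$ only in one arc of each lobe clasped with $\ell$, and that these arcs contain no crossings.

Let $\ell'\ne\ell$ be a lobe of $K$ or of a neighbor $K'$, not clasped with $\ell$. We join it to $W$ in $E\setminus\ell$.
\begin{itemize}
\item If $\ell'\subset K'$ and $K'$ misses $\ell$, we use $K'$ itself.
\item If $\ell'\subset K'$ and another lobe of $K'$ is clasped with $\ell$, we walk in the tree of $K'$ away from that lobe to a leaf. The leaf crosses a component other than $K$, and this component lies in $W$.
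\item If $\ell'\subset K$, we walk in the tree of $K$ away from $\ell$ to a leaf. The leaf crosses a neighbor of $K$, which therefore misses $\ell$, and which crosses $W$.
\end{itemize}
So $\ell'$ misses the interior of $\Delta_\ell$. The arcs in this interior belong to different neighbors of $K$, which do not cross each other. They contain no self-crossing, because the second lobe at such a crossing would enter $\Delta_\ell$. This proves the claim.

Now let $K$ lie in a clean heptagon, so that the claim holds for $K$ and its neighbors. If $\ell'$ is clasped with $\ell$, then the bigon $\Delta_\ell\cap\Delta_{\ell'}$ is a region of $E$, since any arc inside it would give a triangle in $\Gamma$. Removing these bigons from $\Delta_\ell$ leaves a single region, the \emph{core\/} of $\ell$. At a crossing of two clasped lobes, their cores occupy opposite corners. The same is true at a self-crossing, since neither lobe enters the disc of the other. Hence all cores along a connected union of clean heptagons have one color, which we shade.

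Deleting the components outside $Z_i$ only enlarges the cores of its lobes. Every crossing of $E_i$ has two opposite corners in cores, so these are all the shaded regions of $E_i$, and the types are unchanged. The two crossings of a clasp have the same type, because the linking number is nonzero. Thus the Tait graph of $E_i$ is an expansion of $Z_i$, and its twisting is $7\epsilon_i$ by Lemma~\ref{lem:twisting}. The oriented smoothing of a self-crossing does not merge the cores, and it is the $A$-smoothing exactly when the crossing is positive. So single edges have type $-\tau$. If all components are plain, the same reasoning applies to the whole of $E$.
\end{proof}

We need the following results of~\cite{DL2020}, the first of which rests on Kim's work~\cite{Kim2018}. We use no property of the $A$- and $B$-almost alternating diagrams defined there other than those stated here.

\begin{theorem}[Dasbach-Lowrance]\label{thm:DL}
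A non-split link of Turaev genus one has a diagram $E$ with $g_T(E)=1$ which is $A$-adequate, $B$-adequate, $A$-almost alternating or $B$-almost alternating. In the last two cases, one crossing change makes $E$ alternating. If $E$ is $A$-almost alternating, the Khovanov homology of lowest quantum degree lies in homological degree $1-n_-(E)$. If $E$ is $B$-almost alternating, that of highest quantum degree lies in homological degree $n_+(E)-1$.
\end{theorem}

For an $A$-adequate or $B$-adequate diagram, the corresponding degrees are $-n_-(E)$ and $n_+(E)$, as in the proof of Lemma~\ref{lem:Kh}.

Suppose that $g_T(L_n)\le1$. Reduced alternating diagrams are adequate, so $L_n$ has a diagram $E$ of one of the four kinds in Theorem~\ref{thm:DL} with $g_T(E)\le1$. Between two given components, the numbers of positive and negative crossings differ by twice the linking number. These two numbers therefore exceed their values in $D_n$ by the same nonnegative integer. Hence
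$$n_\pm(E)=m_\pm+r+t_\pm,$$
where $r$ is the sum of these integers and $t_\pm$ counts the positive and negative self-crossings. Take $\tau=+$ in the two $A$ cases and $\tau=-$ in the two $B$ cases. By Lemma~\ref{lem:Kh}, the number $r+t_{-\tau}$ is $1$ in the almost alternating cases and $0$ in the adequate cases.

Untwist all nugatory crossings of $E$. This preserves $g_T(E)$, does not increase $r+t_{-\tau}$, and preserves the property of being within one crossing change of an alternating diagram. We are left with two cases.

\subsection*{Case I}
Suppose that $r+t_{-\tau}\le1$ and that all crossings of $E$, with at most one exception, have the same type. At most two components are not plain. Each of them is within distance two of at most three heptagons, and the exceptional crossing belongs to at most two of the $E_i$. This affects at most eight heptagons. So one of the nine pairs $(Z_1,Z_2),\ldots,(Z_{17},Z_{18})$ consists of two clean heptagons whose crossings all have one type. Their twistings have the same sign, which contradicts Proposition~\ref{prop:rigid}.

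\subsection*{Case II}
Suppose that $r+t_{-\tau}=0$. Then all components are plain, and the Tait graph of $E$ is an expansion of $\Gamma$. Let $C_i$ be the cycle corresponding to $Z_i$. If $\epsilon_i=\tau$, then the twisting $7\tau$ forces $C_i$ to consist of seven double edges of type $\tau$ and no single edges. If $\epsilon_i=-\tau$, then $C_i$ contains an edge of type $-\tau$. In particular, for $i<n$, the cycles $C_i$ and $C_{i+1}$ share at most a vertex.

The cycles $C_1$ and $C_n$ meet in a path containing $y$. Join them by a path $P$ which runs through $C_2,\ldots,C_{n-1}$. It may use either side of each of these cycles, so we can make it contain an edge of type $-\tau$. Now $C_1\cup C_n\cup P$ is a subdivision of $K_4$. One of $C_1$ and $C_n$ supplies three branches of type $\tau$. The other has an edge of type $-\tau$, which must lie on a fourth branch, and $P$ is a fifth. Lemma~\ref{lem:K4} gives $g_T(E)\ge2$, a contradiction.

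\medskip
Thus $g_T(L_n)=2$. By the linking numbers, every diagram of $L_n$ has at least $14n-2$ crossings. In a diagram with exactly this many, all components would be plain and there would be no self-crossings. The twistings $7$ and $-7$ of $Z_1$ and $Z_n$ would then force the clasp $y$ to have both types. So $c(L_n)=c(D_n)=14n-1$, and Lemma~\ref{lem:Kh} gives $\alpha(L_n)\ge c(L_n)-1$. This proves Theorem~\ref{thm:example}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:span}]
By Lemma~\ref{lem:Kh} and Theorem~\ref{thm:example}, the span is $c(L_n)-2=c(L_n)-g_T(L_n)$. By the same lemma, an adequate diagram of $L_n$ would have $m_++m_-=14n-2$ crossings, which is fewer than $c(L_n)$.
\end{proof}

\end{document}
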